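\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\op}[1]{#1^{\mathrm{op}}}
\newcommand{\bd}[1]{#1^{01}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{Representation of Skew Lattices\\ by Idempotents in Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine which skew lattices can be embedded in rings, thereby extending
  Stone's representation of distributive lattices by idempotents to the
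  non-commutative case. Besides distributivity and cancellation, the criterion
  consists of one identity in three variables and the requirement that certain
  holonomy groups be abelian and act freely. We then give a finite basis for
  the identities satisfied by skew lattices in rings, and derive variants of
  both results for finite rings and for matrices over a field. Finally, we show
  that the embeddable skew lattices do not form a variety and cannot be
  described by finitely many first-order axioms.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Stone's theory~\cite{S36,S37} connects three kinds of objects: Boolean algebras,
Boolean spaces, and commutative rings of idempotents. One of its consequences is
that a lattice can be embedded in a ring, with meets becoming $xy$ and joins
becoming $x+y-xy$, precisely when it is distributive. The passage between
algebras and spaces survives the loss of commutativity. This was shown for skew
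Boolean algebras by Bauer and Cvetko-Vah~\cite{BCV} and by
Kudryavtseva~\cite{Kud}, and later for strongly distributive skew
lattices~\cite{BCGGK,BG}.

The passage between algebras and rings is less well understood, although it is
where the modern theory of skew lattices began. Leech~\cite{L89} arrived at the
axioms by studying sets of idempotents closed under the two operations above.
Such skew lattices are distributive and cancellative, and much is known about
their structure, see~\cite{CV05,CVL} and~\cite[Chapter~VI]{Lbook}. Results in the
converse direction cover special classes. Strongly distributive skew lattices
embed in rings as a consequence of their representation by partial
functions~\cite{L92}. The closest predecessor of our work is~\cite{L93}, where
Leech coordinatized skew lattices with two $\DD$-classes by groups, and related
their embeddability in rings to the commutativity of those groups. We know of no
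earlier description of all the skew lattices that occur in rings, nor of the
identities that they satisfy.

We give both descriptions. To each pair of comparable $\DD$-classes we attach a
permutation group, its \emph{holonomy group}, which is a version of Leech's
coordinate group. A left-handed skew lattice embeds in a ring if, and only if, it
is distributive and cancellative, its holonomy groups are abelian and act freely,
and it satisfies the identity
\begin{equation*}
  (x \lor z) \land y \land z = (x \lor y \lor z) \land y \land z .
\end{equation*}
A general skew lattice embeds precisely when its two handed factors do. No
finiteness is assumed. If the requirement of free action is dropped, what remains
amounts to finitely many identities, and these imply every identity that holds
for skew lattices in rings.

Section~\ref{sec:preliminaries} collects the background on skew lattices and
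introduces holonomy, while Section~\ref{sec:commutative} reviews the commutative
case. We prove the representation theorem (Theorem~\ref{th:main}) in
Section~\ref{sec:representation} and the finite basis theorem
(Theorem~\ref{th:identities}) in Section~\ref{sec:identities}.
Section~\ref{sec:variations} treats variations in which the rings are restricted.
In Section~\ref{sec:counterexamples} we construct skew lattices which show that
neither the conditions on holonomy nor the displayed identity can be omitted, and
that no finite set of first-order axioms could replace our criterion.

\section{Preliminary definitions}
\label{sec:preliminaries}

We first fix notation for skew lattices, referring to~\cite{L89,Lbook} for the
standard facts. We then look at the interaction between two comparable
$\DD$-classes.

\subsection{Skew lattices}

A \emph{skew lattice} is a non-empty set $S$ with two associative and idempotent
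operations $\land$ and $\lor$ which satisfy the absorption laws. We abbreviate
$x \land y$ to $xy$ and let it bind more tightly than $\lor$, so that these laws
read
\begin{equation*}
  x(x \lor y) = x = (y \lor x)x
  \qquad\text{and}\qquad
  x \lor xy = x = yx \lor x .
\end{equation*}
We write $x \leq y$ when $xy = yx = x$, or equivalently when
$x \lor y = y \lor x = y$, and we write $x \preceq y$ when $xyx = x$. The first
relation is a partial order and the second is a preorder. The equivalence $\DD$
induced by $\preceq$ is a congruence, and $S/\DD$ is a lattice.

The \emph{mirror image} $\op{S}$ is obtained by reversing both operations. We say
that $S$ is \emph{left-handed} if $xyx = xy$, or equivalently
$x \lor y \lor x = y \lor x$, and \emph{right-handed} if $\op{S}$ is left-handed.
Let $x \mathrel{\RR} y$ mean that $xy = y$ and $yx = x$, and let
$x \mathrel{\LL} y$ mean that $xy = x$ and $yx = y$. By Leech's Second
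Decomposition Theorem these are congruences, $S/\RR$ is left-handed, $S/\LL$ is
right-handed, and canonically
\begin{equation}
  \label{eq:pullback}
  S \cong S/\RR \times_{S/\DD} S/\LL .
\end{equation}
We call the left-handed skew lattices $S/\RR$ and $\op{(S/\LL)}$ the
\emph{factors} of~$S$.

A skew lattice is \emph{distributive} if it satisfies
\begin{equation*}
  x(y \lor z)x = xyx \lor xzx
  \qquad\text{and}\qquad
  x \lor yz \lor x = (x \lor y \lor x)(x \lor z \lor x).
\end{equation*}
In this case $S/\DD$ is a distributive lattice, so it is finite if $S$ is
finitely generated. A skew lattice is \emph{cancellative} if
\begin{align*}
  u \lor x = u \lor y \ \text{ and } \ ux = uy &\implies x = y, \\
  x \lor u = y \lor u \ \text{ and } \ xu = yu &\implies x = y.
\end{align*}
Cancellative skew lattices form a variety by a theorem of Cvetko-Vah, Kinyon,
Leech and Spinks~\cite{CKLS}, and this variety is finitely based by compactness.
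Thus $S$ is distributive and cancellative precisely when both its factors are.

In a left-handed skew lattice we use the following rules without comment. We
always have $xy \leq x$ and $y \leq x \lor y$. If $x \preceq y$ then $xy = x$ and
$x \lor y = y$. Distributivity takes the form
\begin{equation*}
  u(x \lor y) = ux \lor uy
  \qquad\text{and}\qquad
  xy \lor u = (x \lor u)(y \lor u),
\end{equation*}
and it says that the idempotent maps $x \mapsto ux$ and $x \mapsto x \lor u$ are
endomorphisms, see~\cite{KLP}.

We write $\bd{S}$ for $S$ with a new least element $0$ and a new greatest element
$1$ adjoined. Substituting $0$ or $1$ into the axioms shows that $\bd{S}$ is
left-handed, distributive and cancellative whenever $S$ is.

\subsection{Cosets and holonomy}
\label{sec:holonomy}

Let $S$ be left-handed and let $A \geq B$ be two of its $\DD$-classes, possibly
equal. The letter $a$, with or without decorations, ranges over $A$, and the
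letters $b$ and $c$ range over $B$. Define equivalence relations on $B$ and on
$A$ by
\begin{equation*}
  b \equiv b' \iff ab = ab'
  \qquad\text{and}\qquad
  a \equiv a' \iff a \lor b = a' \lor b .
\end{equation*}
The first does not depend on the choice of $a$ because $a'b = a'ab$, and the
second does not depend on $b$ because $a \lor b' = a \lor b \lor b'$. If $A = B$
then both relations are total. The equivalence classes are the \emph{cosets}
of~\cite{L93}. Note that $a \lor b \equiv a$. We define maps
$\tau_{a,c} : B \to B$ by
\begin{equation*}
  \tau_{a,c}(b) = (a \lor b)c .
\end{equation*}

\begin{lemma}
  \label{lemma:transport}
  The map $\tau_{a,c}$ depends only on the cosets of $a$ and $c$. Moreover:
  \begin{enumerate}
  \item $\tau_{a,c}(b) \equiv c$, and $\tau_{a,c}(b) = b$ if $b \equiv c$.
  \item $\tau_{a,c} \circ \tau_{a,c'} = \tau_{a,c}$.
  \item If $b \leq a$ and $c \leq a$ then $\tau_{a,c}(b) = c$.
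  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim holds by the definition of $\equiv$, as $a \lor b \in A$.
  For~(1), we have $a(a \lor b)c = ac$, and if $b \equiv c$ then
  $(a \lor b)c = (a \lor b)b = b$. For~(2), put $a' = a \lor b$. Since
  $a \equiv a'$ we get $a \lor \tau_{a,c'}(b) = a' \lor a'c' = a \lor b$, and we
  multiply by $c$ on the right. In~(3) we have $(a \lor b)c = ac = c$.
\end{proof}

Consequently $\tau_{a,c}$ maps the coset of any $b$ bijectively onto the coset of
$c$, with inverse $\tau_{a,b}$. We call these bijections between cosets
\emph{transports}. Given a coset $F \subseteq B$, the permutations of $F$ which
are composites of transports form a group, the \emph{holonomy group}
$\Hol(A,B)$. Since any two cosets are linked by a transport, this permutation
group does not depend on $F$, up to isomorphism. It \emph{acts freely} if only
its identity element has a fixed point. By the holonomy groups of an arbitrary
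skew lattice we mean those of its two factors.

To compute with holonomy, choose base points $a_0 \in A$ and $b_0 \in F$, and put
\begin{equation*}
  \kappa = \tau_{a_0,b_0} : B \to F
  \qquad\text{and}\qquad
  [a,b] = (\kappa \circ \tau_{a,b})|_F \in \Hol(A,B).
\end{equation*}
The map $\kappa$ is injective on each coset and is the identity on $F$. The
permutation $[a,b]$ depends only on the cosets of $a$ and $b$, and both $[a_0,b]$
and $[a,b_0]$ are the identity.

\begin{lemma}
  \label{lemma:bracket}
  We have $\kappa(\tau_{a,c}(b)) = [a,c]\,[a,b]^{-1}(\kappa(b))$. The
  permutations $[a,b]$ generate $\Hol(A,B)$.
\end{lemma}

\begin{proof}
  Let $z = \tau_{a,b_0}(b) \in F$. By Lemma~\ref{lemma:transport} we have
  $\tau_{a,b}(z) = b$ and $\tau_{a,c}(z) = \tau_{a,c}(b)$. Hence
  $[a,b](z) = \kappa(b)$ and $[a,c](z) = \kappa(\tau_{a,c}(b))$, which gives the
  formula. Applying it to each step of a composite of transports from $F$ to $F$
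  proves the second claim.
\end{proof}

Cosets and transports in a subalgebra are restrictions of those in $S$. So a
holonomy group of a subalgebra arises from a subgroup of a holonomy group of $S$
by restriction to an invariant non-empty subset. If the larger group acts freely,
then this restriction is injective and the smaller group acts freely too.

We need one condition which involves three classes. We say that $S$ satisfies the
\emph{chain law} if
\begin{equation}
  \label{eq:chain}
  (x \lor z)yz = (x \lor y \lor z)yz
\end{equation}
whenever $x \succeq y \succeq z$. In terms of transports it says that
\begin{equation}
  \label{eq:chain-transport}
  \tau_{a,yb}(b) = \tau_{a \lor y,\,yb}(b)
  \qquad\text{whenever } a \succeq y \succeq b .
\end{equation}
A left-handed skew lattice is \emph{ring-like} if it is distributive and
cancellative, satisfies the chain law, and has abelian holonomy groups. An
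arbitrary skew lattice is ring-like if both its factors are.

\begin{proposition}
  \label{prop:variety}
  Ring-like skew lattices form a finitely based variety. If $S$ is left-handed
  and ring-like then so is $\bd{S}$, and the additional holonomy groups are
  trivial.
\end{proposition}

\begin{proof}
  Consider first left-handed skew lattices. The chain law becomes an identity
  when we substitute $yx$ for $y$ and $zyx$ for $z$ in~\eqref{eq:chain}. Next,
  put $g_{a,b}(z) = (a_0 \lor (a \lor z)b)z$. For $z \in B$ this equals
  $[a,b](z)$, computed on the coset of $z$. By Lemma~\ref{lemma:bracket} the
  holonomy groups are abelian precisely when
  \begin{equation}
    \label{eq:abelian}
    g_{a,b}(g_{a',b'}(z)) = g_{a',b'}(g_{a,b}(z))
  \end{equation}
  whenever $a_0,a,a'$ lie in one class and $b,b',z$ lie in one class below it.
  To remove the side condition, let $d = bb'z$ and
  $e = d \lor a_0 \lor a \lor a'$, and substitute $bd$, $b'd$, $zd$ for $b$,
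  $b'$, $z$ and $e \lor a_0$, $e \lor a$, $e \lor a'$ for $a_0$, $a$, $a'$. The
  new values always satisfy the side condition, and values which satisfied it
  already are unchanged. This gives a finite basis in the left-handed case. The
  general case follows because $S/\RR$ satisfies $s = t$ precisely when $S$
  satisfies $st = t$ and $ts = s$, and similarly for the other factor.

  A new instance of the chain law in $\bd{S}$ has $x = 1$ or $z = 0$, and then
  both sides equal $yz$. If $A = \set{1}$ or $B = \set{0}$, the cosets in $B$ are
  singletons.
\end{proof}

\section{Representation of commutative lattices}
\label{sec:commutative}

Rings and algebras are associative but need not have a unit. Throughout, $k$ is a
commutative ring with $1 \neq 0$. The case of plain rings is $k = \ZZ$. A
\emph{representation} of a skew lattice $S$ in a $k$-algebra $R$ is a map
$\phi : S \to R$ such that
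\begin{equation*}
  \phi(xy) = \phi(x)\phi(y)
  \qquad\text{and}\qquad
  \phi(x \lor y) = \phi(x) + \phi(y) - \phi(x)\phi(y).
\end{equation*}
It is \emph{faithful} if it is injective, and then we speak of a \emph{skew
lattice in $R$}. We call $S$ \emph{$k$-representable} if it has a faithful
representation in some $k$-algebra, and \emph{representable} if it is
$\ZZ$-representable.

There is a universal representation. Let $k[S]$ be the semigroup algebra of
$(S,\land)$, and let $V_k(S)$ be its quotient by the ideal generated by the
elements
\begin{equation*}
  r(x,y) = (x \lor y) + xy - x - y .
\end{equation*}
Every representation of $S$ factors through $S \to V_k(S)$. So $S$ is
$k$-representable as soon as its representations separate points. Moreover, an
expression of $x - y$ as a member of the ideal involves only finitely many
elements of $S$. Hence \emph{$S$ is $k$-representable if all its finitely
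generated subalgebras are}.

For a distributive lattice, $V_k(S)$ is the valuation ring of Rota~\cite{Rota},
see also~\cite{Gei}. The universal representation is then faithful because, by
the prime ideal theorem, the homomorphisms to $\set{0,1} \subseteq k$ separate
points. For a distributive skew lattice the same argument separates any two
elements that lie in different $\DD$-classes. The whole difficulty is to separate
the elements of a single class.

\section{Representation of skew lattices}
\label{sec:representation}

In rings of triangular matrices, prime ideals of a skew lattice see only the
diagonal entries. We shall recover the other entries one at a time. First we cut
the skew lattice down until the entry we want sits in the corner, and then we
read it off from holonomy. We begin with the necessary conditions.

\subsection{From rings to skew lattices}

Leech~\cite{L89} showed that skew lattices in rings are distributive and
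cancellative, see also~\cite[Theorem~5.3.11]{Lbook}. The other conditions are
short computations.

\begin{proposition}
  \label{prop:necessary}
  A left-handed skew lattice $S$ in a ring $R$ is ring-like and
  satisfies~\eqref{eq:chain} for all $x$, $y$, $z$. Its holonomy groups act
  freely and embed in the additive group of~$R$.
\end{proposition}

\begin{proof}
  Using $zyz = zy$ we get
  \begin{equation*}
    (x \lor z)yz = (x + z - xz)yz = zy + x(yz - zy).
  \end{equation*}
  Since $y(yz - zy) = 0$, the right-hand side does not change when we replace $x$
  by $x \lor y = x + y - xy$. This is~\eqref{eq:chain}. Next, $bc = b$ for
  $b, c$ in the same class, so
  \begin{equation*}
    \tau_{a,c}(b) = (a + b - ab)c = b + (ac - ab).
  \end{equation*}
  The product $ab$ is constant as $b$ runs through a coset. Thus every transport
  is a translation by an element of $R$, and so is every element of a holonomy
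  group.
\end{proof}

\subsection{From skew lattices to rings}
\label{sec:to-rings}

Let $T$ be a left-handed distributive skew lattice with a greatest element. A
\emph{valuation} on $T$ is a map $f$ from $T$ to a $k$-module such that, for all
$x,y,v \in T$,
\begin{equation}
  \label{eq:valuation}
  f((x \lor y)v) + f(xyv) = f(xv) + f(yv).
\end{equation}

\begin{lemma}
  \label{lemma:valuations}
  Elements of $T$ which are separated by a valuation have different images in
  $V_k(T)$.
\end{lemma}

\begin{proof}
  The greatest element is a unit of $k[T]$, so the ideal that defines $V_k(T)$ is
  spanned by the products $u \cdot r(x,y) \cdot v$ with $u,v,x,y \in T$. Since
  $x \mapsto ux$ is an endomorphism, such a product equals $r(ux,uy) \cdot v$.
  By~\eqref{eq:valuation} the linear extension of a valuation vanishes on it, and
  therefore factors through $V_k(T)$.
\end{proof}

For the rest of this subsection, $S$ is a left-handed ring-like skew lattice for
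which $S/\DD$ is finite. A \emph{retract} of $\bd{S}$ is a subalgebra $T$
together with a homomorphism $\pi : \bd{S} \to T$ that fixes $T$ pointwise. It
has a least element $0_T = \pi(0)$ and a greatest element $1_T = \pi(1)$, each of
which is alone in its $\DD$-class of $T$. We call $T$ a \emph{cell} of $S$ if
\begin{equation*}
  T^\circ = T \setminus \set{0_T, 1_T}
\end{equation*}
is a non-empty subalgebra. In that case $T^\circ \subseteq S$, and $T^\circ$ has a
greatest $\DD$-class $A$ and a least $\DD$-class $B$. The \emph{holonomy group of
the cell} is $\Hol(A,B)$, computed in $T^\circ$. For $s,t \in T^\circ$ we write
\begin{equation*}
  s \sim t \iff as = at \ \text{ and } \ s \lor b = t \lor b
  \ \text{ for all $a \in A$ and $b \in B$.}
\end{equation*}
This is an intersection of kernels of endomorphisms, hence a congruence on
$T^\circ$. It is contained in $\DD$ because $as \mathrel{\DD} s$. It extends to a
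congruence on $T$ in which $\set{0_T}$ and $\set{1_T}$ are classes.

The next lemma takes the place of the prime ideal theorem.

\begin{lemma}
  \label{lemma:cells}
  For distinct $\DD$-related elements $x,y \in S$ there is a cell $T$ such that
  $\pi(x)$ and $\pi(y)$ are distinct elements of $T^\circ$ and
  $\pi(x) \sim \pi(y)$.
\end{lemma}

\begin{proof}
  Among the retracts with $\pi(x) \neq \pi(y)$ choose one, $T$, with the fewest
  $\DD$-classes. We write $x$, $y$, $0$, $1$ for their images in $T$. As $x$ and
  $y$ are distinct and $\DD$-related, they lie in $T^\circ$. For $u \in T$ with
  $u \neq 1$, the map $t \mapsto ut$ retracts $T$ onto a subalgebra that misses
  the class $\set{1}$. For $u \neq 0$, the map $t \mapsto t \lor u$ retracts $T$
  onto a subalgebra that misses $\set{0}$. By minimality,
  \begin{equation}
    \label{eq:minimal}
    ux = uy \ \text{ for all $u \neq 1$},
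    \qquad
    x \lor u = y \lor u \ \text{ for all $u \neq 0$}.
  \end{equation}
  It remains to show that $T^\circ$ is a subalgebra, for then~\eqref{eq:minimal}
  gives $x \sim y$. Let $u,v \in T^\circ$. Clearly $uv \neq 1$ and
  $u \lor v \neq 0$.

  Suppose $v \lor u = 1$. Then $v \lor (u \lor x) = 1 = v \lor (u \lor y)$, and
  by~\eqref{eq:minimal}
  \begin{equation*}
    v(u \lor x) = vu \lor vx = vu \lor vy = v(u \lor y).
  \end{equation*}
  Cancelling $v$ gives $u \lor x = u \lor y$. Since also $ux = uy$, cancelling
  $u$ gives $x = y$, a contradiction.

  Suppose $uv = 0$. Then $(xu)v = 0 = (yu)v$, and by~\eqref{eq:minimal}
  \begin{equation*}
    xu \lor v = (x \lor v)(u \lor v) = (y \lor v)(u \lor v) = yu \lor v .
  \end{equation*}
  Cancelling $v$ gives $xu = yu$. Since also $x \lor u = y \lor u$, we again get
  $x = y$.
\end{proof}

We now construct the corner entry. This is where the chain law is used.

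\begin{lemma}
  \label{lemma:corner}
  Let $T$ be a cell whose holonomy group acts freely and embeds in a $k$-module.
  There is a valuation $f$ on $T$ such that $f(x) \neq f(y)$ whenever
  $x,y \in T^\circ$ are distinct and $x \sim y$.
\end{lemma}

\begin{proof}
  We work in $T^\circ$ with the notation $a_0$, $b_0$, $F$, $\kappa$, $[a,b]$ of
  Section~\ref{sec:holonomy}. Regard $H = \Hol(A,B)$ as a subgroup of a
  $k$-module $M$. Choose a set $\Omega \subseteq F$ of representatives for the
  orbits of $H$, and let $G$ be the direct sum of $M$ and the free $k$-module
  with basis $(e_\omega)_{\omega \in \Omega}$. Because $H$ acts freely, the rule
  $h(\omega) \mapsto h + e_\omega$ defines an injection of $F$ into $G$, under
  which $H$ acts by translations. So we may view both $\kappa(b)$ and $[a,b]$ as
  elements of $G$. Then $[a_0,b] = 0$, and Lemma~\ref{lemma:bracket} reads
  \begin{equation}
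    \label{eq:additive}
    \kappa(\tau_{a,c}(b)) = \kappa(b) + [a,c] - [a,b].
  \end{equation}
  Applying $\kappa$ to the chain law~\eqref{eq:chain-transport} we obtain, for
  all $a \in A$, $y \in T^\circ$ and $b \in B$,
  \begin{equation}
    \label{eq:one}
    [a,yb] - [a,b] = [a \lor y, yb] - [a \lor y, b].
  \end{equation}
  In particular, taking $a = a_0$ shows that $[a_0 \lor y, yb] = [a_0 \lor y, b]$.

  Let $t \in T^\circ$ and $b,c \in B$. Both $tb$ and $tc$ lie below $t$, hence
  below $a_0 \lor t$, so $\tau_{a_0 \lor t,\,tc}(tb) = tc$ by
  Lemma~\ref{lemma:transport}(3). From~\eqref{eq:additive} and the special case
  of~\eqref{eq:one} just noted we get
  \begin{equation}
    \label{eq:two}
    \kappa(tc) - \kappa(tb)
    = [a_0 \lor t, tc] - [a_0 \lor t, tb]
    = [a_0 \lor t, c] - [a_0 \lor t, b].
  \end{equation}

  Now let $x,y \in T^\circ$ and $b \in B$, and put $a = a_0 \lor x$. We
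  apply~\eqref{eq:two} with $c = yb$, first to $t = x$ and then to
  $t = x \lor y$. Since $(x \lor y)y = y$, the results are
  \begin{align*}
    \kappa(xyb) - \kappa(xb) &= [a,yb] - [a,b], \\
    \kappa(yb) - \kappa((x \lor y)b) &= [a \lor y,yb] - [a \lor y,b].
  \end{align*}
  The right-hand sides agree by~\eqref{eq:one}. Therefore
  \begin{equation}
    \label{eq:three}
    \kappa((x \lor y)b) + \kappa(xyb) = \kappa(xb) + \kappa(yb).
  \end{equation}

  Define $f : T \to G$ by $f(t) = \kappa(tb_0)$ for $t \in T^\circ$, and
  $f(0_T) = f(1_T) = 0$. Equation~\eqref{eq:valuation} is trivial if $v = 0_T$.
  It is also trivial if $x$ or $y$ is one of $0_T$ and $1_T$, because then
  $x \lor y$ and $xy$ are $x$ and $y$ in some order. In the remaining cases all
  four arguments of $f$ lie in $T^\circ$, and~\eqref{eq:valuation}
  is~\eqref{eq:three} for $b = vb_0$. So $f$ is a valuation.

  Finally, suppose $x \sim y$ and $f(x) = f(y)$. From $a_0x = a_0y$ we get
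  $xb_0 \equiv yb_0$. As $\kappa$ is injective on cosets, $xb_0 = yb_0$. Since
  this element lies in $B$ and $x \sim y$,
  \begin{equation*}
    x = x \lor xb_0 = y \lor xb_0 = y \lor yb_0 = y. \qedhere
  \end{equation*}
\end{proof}

\subsection{Representation of left-handed skew lattices}

We put the three lemmas together in a form which we shall use twice.

\begin{proposition}
  \label{prop:cells-suffice}
  Let $S$ be left-handed and ring-like, with $S/\DD$ finite. If the holonomy
  group of every cell acts freely and embeds in a $k$-module, then $S$ is
  $k$-representable.
\end{proposition}

\begin{proof}
  Let $x,y \in S$ be distinct. If they are not $\DD$-related, a representation in
  $k$ separates them, as noted in Section~\ref{sec:commutative}. Otherwise
  Lemma~\ref{lemma:cells} provides a cell $T$, and Lemma~\ref{lemma:corner}
  provides a valuation on $T$ which separates $\pi(x)$ and $\pi(y)$. By
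  Lemma~\ref{lemma:valuations} the representation $S \to T \to V_k(T)$ separates
  $x$ and $y$.
\end{proof}

\begin{theorem}
  \label{th:left-handed}
  A left-handed skew lattice is $k$-representable if, and only if, it is
  ring-like and each of its holonomy groups acts freely and embeds in a
  $k$-module.
\end{theorem}

\begin{proof}
  The conditions are necessary by Proposition~\ref{prop:necessary}. They pass to
  subalgebras, so to prove that they are sufficient we may assume that the skew
  lattice $S$ is finitely generated. Then $S/\DD$ is finite. For each cell $T$
  the conditions pass to the subalgebra $T^\circ$, and
  Proposition~\ref{prop:cells-suffice} applies.
\end{proof}

\subsection{Representation of arbitrary skew lattices}

For skew lattices which are neither left- nor right-handed, the literature also
uses a second join in rings, the \emph{cubic join}
\begin{equation*}
  x \mathbin{\nabla} y = (x + y - xy)^2 = x + y + yx - xyx - yxy .
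\end{equation*}
A \emph{cubic representation} takes meets to products and joins to $\nabla$.
Every representation is cubic, because its values are idempotent. For left-handed
skew lattices the two notions coincide, since $xyx = xy$ and $yxy = yx$. Skew
lattices with a faithful cubic representation are again distributive and
cancellative~\cite{L89,Lbook}. Our main theorem shows that the two joins give the
same abstract algebras.

\begin{theorem}
  \label{th:main}
  The following are equivalent for a skew lattice $S$:
  \begin{enumerate}
  \item $S$ has a faithful representation in a $k$-algebra.
  \item $S$ has a faithful cubic representation in a $k$-algebra.
  \item $S$ is ring-like, and each of its holonomy groups acts freely and embeds
    in a $k$-module.
  \end{enumerate}
  In particular, $S$ embeds in a ring if, and only if, it is ring-like and its
  holonomy groups act freely.
\end{theorem}

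\begin{proof}
  We have just seen that (1) implies (2). Assume (3). By
  Theorem~\ref{th:left-handed} the factors $S/\RR$ and $\op{(S/\LL)}$ embed in
  $k$-algebras $R_1$ and $R_2$. By~\eqref{eq:pullback}, $S$ embeds in
  $R_1 \times \op{R_2}$, which gives~(1).

  Assume (2). Then $S$ is distributive and cancellative, and so are its factors.
  Each of the remaining conditions on $S/\RR$ concerns a chain $C$ of at most
  three $\DD$-classes. The union $S'$ of these classes in $S$ is a subalgebra. We
  embed $S'/\RR$ into $S'$ by the method of internal
  decomposition~\cite{CV07}. Pick elements $e_1 \succ e_2 \succ \cdots$, one from
  each class in $C$, and successively replace $e_{i+1}$ by $e_ie_{i+1}e_i$. Then
  $e_1 > e_2 > \cdots$, so we have a homomorphism $C \to S'$ which is a section
  of $S' \to C$. Let $\sigma : C \to S'/\LL$ be the induced section.
  By~\eqref{eq:pullback} the map $u \mapsto (u, \sigma(\DD_u))$ embeds $S'/\RR$
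  into $S'$, where $\DD_u \in C$ is the class of $u$. Thus the left-handed skew
  lattice $S'/\RR$ has a faithful cubic representation, which is an ordinary
  one, and Proposition~\ref{prop:necessary} yields the required conditions. For
  the other factor we argue in the same way with $\op{S}$ and the opposite
  algebra.
\end{proof}

Apart from distributivity and cancellation, each condition in (3) involves at
most three comparable classes. So representability is a local matter.

\begin{corollary}
  \label{cor:three}
  A distributive and cancellative skew lattice is $k$-representable if, and only
  if, the union of each chain of at most three of its $\DD$-classes is
  $k$-representable.
\end{corollary}

\section{Identities of skew lattices in rings}
\label{sec:identities}

Of the conditions for embedding in a ring, only the freeness of the action is not
equational. We now show that it comes for free in free algebras, and so has no
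equational consequences.

For $m = 0$ or $m \geq 2$, let $\WW_m$ be the class of left-handed ring-like skew
lattices in which $h^m = 1$ for every element $h$ of every holonomy group. Thus
$\WW_0$ consists of all left-handed ring-like skew lattices. In the notation
of Proposition~\ref{prop:variety}, the additional condition says that the $m$-th
iterate of $g_{a,b}$ fixes $z$. Hence $\WW_m$ is a finitely based variety, and it
is closed under $S \mapsto \bd{S}$.

\begin{lemma}
  \label{lemma:free}
  Let $S$ be the free algebra of $\WW_m$ on a finite set $X$. The holonomy group
  of every cell of $S$ acts freely.
\end{lemma}

\begin{proof}
  Let $T$ be a cell with retraction $\pi$ and holonomy group $H$. We keep the
  notation $A$, $B$, $a_0$, $b_0$, $F$, $\kappa$. Fix $w \in F$ and put
  \begin{equation*}
    C = \set{t \in T^\circ \mid \kappa(tb_0) \in Hw}.
  \end{equation*}
  The plan is to move all the generators into $C$ without changing them
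  modulo~$\sim$.

  First, $C$ is a subalgebra. Indeed, if $s \leq t$ in $T^\circ$ then $sb_0$ and
  $tb_0$ both lie below $a_0 \lor t$, so they are linked by a transport. By
  Lemma~\ref{lemma:bracket} their images under $\kappa$ lie in the same orbit.
  Thus $s \in C$ is equivalent to $t \in C$. As $st \leq s$ and
  $t \leq s \lor t$ for all $s$ and $t$, the set $C$ is closed under both
  operations.

  Second, every $t \in T^\circ$ is $\sim$-equivalent to an element of $C$. Let
  $b = \tau_{a_0,\,tb_0}(w)$. Then $\kappa(bb_0) = \kappa(b) = w$, so $b \in C$,
  and hence $t \lor b \in C$. For $c \in B$ we have $t \lor b \lor c = t \lor c$.
  For $a \in A$, the relation $b \equiv tb_0$ gives
  \begin{equation*}
    a(t \lor b) = at \lor ab = at \lor atb_0 = at .
  \end{equation*}
  So $t \lor b \sim t$.

  We may therefore choose, for each generator $\xi \in X$, an element
  $\epsilon(\xi) \in C \cup \set{0_T,1_T}$ with $\epsilon(\xi) \sim \pi(\xi)$.
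  Because $T \in \WW_m$, this choice extends to a homomorphism
  $\epsilon : \bd{S} \to T$ with $\epsilon(0) = 0_T$ and $\epsilon(1) = 1_T$. Its
  image lies in the subalgebra $C \cup \set{0_T,1_T}$. Since $\sim$ is a
  congruence, $\epsilon(s) \sim \pi(s)$ for all $s \in \bd{S}$. In particular,
  for $t \in T^\circ$ we have $\epsilon(t) \sim t$ and $\epsilon(t) \in C$.

  It follows that $\epsilon$ maps every coset in $A$ or $B$ into itself, and that
  $\epsilon(F) \subseteq F \cap C = Hw$. Moreover
  \begin{equation*}
    \epsilon(\tau_{a,c}(b))
    = \tau_{\epsilon(a),\epsilon(c)}(\epsilon(b))
    = \tau_{a,c}(\epsilon(b)),
  \end{equation*}
  so $\epsilon$ commutes with the action of $H$ on $F$. Now let $h \in H$ fix
  some $z \in F$. Then $h$ fixes $\epsilon(z) \in Hw$, and as $H$ is abelian, $h$
  fixes $w$. Since $w \in F$ was arbitrary, $h$ is the identity.
\end{proof}

Let $L_X$ be the free band on $X$ subject to $xyx = xy$. Its elements are the
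non-empty words over $X$ without repeated letters. By a theorem of
Leech~\cite{L89}, see~\cite[Theorem~2.1.9]{Lbook}, a band in a ring which
satisfies $xyx = xy$ generates a left-handed skew lattice in that ring. We write
$\ZZ_m = \ZZ/m\ZZ$, so that $\ZZ_0 = \ZZ$.

\begin{theorem}
  \label{th:free}
  The free algebra of $\WW_m$ on a set $X$ is isomorphic to the skew lattice
  generated by $X$ in the semigroup algebra $\ZZ_m[L_X]$.
\end{theorem}

\begin{proof}
  Let $S$ be the free algebra. If $X$ is finite, the holonomy groups of the cells
  of $S$ are $\ZZ_m$-modules, and they act freely by Lemma~\ref{lemma:free}. So
  $S$ has a faithful representation $\phi$ in a $\ZZ_m$-algebra $R$ by
  Proposition~\ref{prop:cells-suffice}. The same follows for infinite $X$,
  because each finitely generated subalgebra of $S$ lies in a finitely generated
  free one.

  The skew lattice $S'$ generated by $X$ in $\ZZ_m[L_X]$ belongs to $\WW_m$ by
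  Proposition~\ref{prop:necessary}. Hence there is a surjective homomorphism
  $S \to S'$ that fixes $X$. The restriction of $\phi$ to $X$ extends to a
  homomorphism of algebras $\ZZ_m[L_X] \to R$, and the composite
  $S \to S' \to R$ is a representation that agrees with $\phi$ on $X$. So it
  equals $\phi$, and $S \to S'$ is injective.
\end{proof}

\begin{theorem}
  \label{th:identities}
  The following are equivalent for a skew lattice $S$:
  \begin{enumerate}
  \item $S$ satisfies every identity that holds in all skew lattices in rings.
  \item $S$ is ring-like.
  \item $S$ is a homomorphic image of a skew lattice in a ring.
  \end{enumerate}
  In particular, the identities of skew lattices in rings have a finite basis.
\end{theorem}

\begin{proof}
  Ring-like skew lattices form a finitely based variety by
  Proposition~\ref{prop:variety}, and it contains all skew lattices in rings by
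  Theorem~\ref{th:main}. So (1) implies (2). If $S$ is ring-like, each of its
  factors is an image of a free algebra of $\WW_0$, which is representable by
  Theorem~\ref{th:free}. Hence $S/\RR \times S/\LL$ is an image of a
  representable skew lattice, and the preimage of its subalgebra $S$
  witnesses~(3). Clearly (3) implies~(1).
\end{proof}

The basis can be written out without reference to the cancellation laws. We do so
in the left-handed case, from which the general one is obtained as in
Proposition~\ref{prop:variety}.

\begin{corollary}
  The identities of left-handed skew lattices in rings have a basis that consists
  of the axioms for left-handed distributive skew lattices, the six-variable
  identity obtained from~\eqref{eq:abelian}, and
  \begin{equation*}
    (x \lor z)yz = (x \lor y \lor z)yz,
    \qquad
    x \lor y \lor xy = y \lor x,
    \qquad
    (u \lor xy)(yx \lor xyu) = xy .
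  \end{equation*}
\end{corollary}

\begin{proof}
  The first displayed identity holds in rings by
  Proposition~\ref{prop:necessary}, and the other two hold by direct expansion.
  By Theorem~\ref{th:free} it suffices to derive the cancellation laws. Putting
  $x = z$ in the first identity gives $zy = (y \lor z)yz$.

  Suppose $u \lor x = u \lor y$ and $ux = uy$. Then $x \mathrel{\DD} y$, as
  $S/\DD$ is distributive, and $xu = (u \lor x)ux = (u \lor y)uy = yu$. The third
  identity gives
  \begin{equation*}
    x = (u \lor x)(y \lor xu) = (u \lor y)(y \lor yu) = y .
  \end{equation*}
  Suppose instead that $x \lor u = y \lor u$ and $xu = yu$. The expressions
  $u \lor x = (x \lor u) \lor xu$ and $ux = (x \lor u)xu$, and the same ones for
  $y$, reduce this case to the previous one.
\end{proof}

\section{Variations}
\label{sec:variations}

So far we have allowed arbitrary rings and algebras. We now see what happens when
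only matrix algebras, finite rings, or rings of a given characteristic are
admitted.

\begin{theorem}
  \label{th:matrices}
  Let $k$ be a field. A finitely generated skew lattice embeds in a matrix
  algebra $M_n(k)$, for some $n$, if and only if it is ring-like and its holonomy
  groups act freely and are
  \begin{enumerate}
  \item torsion-free, if $k$ has characteristic $0$;
  \item of exponent dividing $p$, if $k$ has characteristic $p > 0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  These are the abelian groups which embed in vector spaces over $k$. By
  Theorem~\ref{th:main} it remains to see that $V_k(S)$ is finite-dimensional
  when $S$ is finitely generated. Joins are polynomials in their arguments, so
  $V_k(S)$ is spanned by the products of the generators. These form a finitely
  generated band, which is finite~\cite{McL}.
\end{proof}

If the holonomy groups are trivial then any two transports between the same
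cosets agree, and the chain law~\eqref{eq:chain-transport} is automatic. For
finite skew lattices the criterion thus becomes particularly simple.

\begin{corollary}
  A finite skew lattice is isomorphic to a skew lattice of complex matrices if,
  and only if, it is distributive and cancellative and its holonomy groups are
  trivial.
\end{corollary}

The skew Boolean algebras of~\cite{BCV}, and more generally all strongly
distributive skew lattices, have trivial holonomy. Indeed, in their factors $ab$
and $ab'$ are $\DD$-related elements of the lattice below $a$, so $B$ is a single
coset. This is why holonomy does not appear in the dualities
of~\cite{BCV,Kud,BCGGK}.

\begin{theorem}
  A finite skew lattice embeds in a finite ring if, and only if, it is ring-like
  and its holonomy groups act freely.
\end{theorem}

\begin{proof}
  The conditions are necessary, and they make $S \to V = V_\ZZ(S)$ injective, by
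  Theorem~\ref{th:main}. The additive group of $V$ is finitely generated. So
  there is $n \geq 1$ such that $nV$ contains none of the finitely many
  differences of distinct elements of $S$. Then $S$ embeds in the finite ring
  $V/nV$.
\end{proof}

The identities, in turn, depend only on the characteristic.

\begin{theorem}
  Let $k$ have characteristic $m$. The skew lattices in $k$-algebras, and the
  skew lattices in the matrix algebras $M_n(k)$, generate the same variety. It
  consists of the skew lattices whose factors lie in $\WW_m$, and it is finitely
  based. In particular, an identity that holds for skew lattices of integer
  matrices holds for skew lattices in all rings.
\end{theorem}

\begin{proof}
  The skew lattices with factors in $\WW_m$ form a finitely based variety, by the
  argument of Proposition~\ref{prop:variety}. It contains all skew lattices in
  $k$-algebras by Theorem~\ref{th:main}. By~\eqref{eq:pullback} it is generated
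  by the finitely generated free algebras of $\WW_m$ and their mirror images. By
  Theorem~\ref{th:free} these free algebras lie in
  $\ZZ_m[L_X] \subseteq k[L_X]$ with $X$ finite. After a unit is adjoined,
  $k[L_X]$ is a free $k$-module of finite rank that acts faithfully on itself,
  so it embeds in some $M_n(k)$. Transposition takes care of the mirror images.
\end{proof}

\section{Skew lattices without a faithful representation}
\label{sec:counterexamples}

All our examples come from one construction, which twists a skew lattice by
permutations. For two $\DD$-classes it goes back to Leech~\cite{L93}.

Let $S$ be a left-handed, distributive and cancellative skew lattice, and let $F$
be a non-empty set. Suppose that for all $y \leq x$ in $S$ we are given a
permutation $\sigma_{y,x}$ of $F$, such that
$\sigma_{z,y} \circ \sigma_{y,x} = \sigma_{z,x}$ whenever $z \leq y \leq x$. Order
$S \times F$ by declaring $(y,j)$ to be below $(x,i)$ when $y \leq x$ and
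$j = \sigma_{y,x}(i)$. We say that $(x,i)$ lies \emph{over} $x$. An element over
$x$ has exactly one element below it over each $y \leq x$, and exactly one above
it over each $y \geq x$. For $u$ over $x$ and $v$ over $y$, define $uv$ to be the
element below $u$ over $xy$, and $u \lor v$ to be the element above $v$ over
$x \lor y$.

\begin{lemma}
  \label{lemma:twist}
  With these operations $S \times F$ is a left-handed, distributive and
  cancellative skew lattice.
\end{lemma}

\begin{proof}
  The projection to $S$ preserves the operations, and two elements over the same
  point are equal as soon as they have a common upper or lower bound. So for each
  law it suffices to find such a bound for its two sides. For idempotency,
  associativity and left-handedness we take the first variable in the case of
  meets and the last one in the case of joins. For the absorption laws, $u$ is
  itself a bound of $u(u \lor v)$ and of $vu \lor u$, both $(v \lor u)u$ and $u$
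  lie below $v \lor u$, and both $u \lor uv$ and $u$ lie above $uv$.

  Let $u,v,w$ lie over $x,y,z$. Since $xz \leq x(y \lor z)$, there is an element
  below $u(v \lor w)$ over $xz$. It is below $u$, so it equals $uw$. Thus $uw$ is
  a common lower bound of $u(v \lor w)$ and $uv \lor uw$. Dually, $v \lor u$ is a
  common upper bound of $vw \lor u$ and $(v \lor u)(w \lor u)$.

  If $v$ and $w$ satisfy the premises of a cancellation law, they lie over the
  same point of $S$. They have the common upper bound $u \lor v$ in the first
  law, and the common lower bound $vu$ in the second.
\end{proof}

We regard any non-empty set as a left-handed skew lattice with $xy = x$ and
$x \lor y = y$. It is distributive and cancellative. Given sets
$A = \set{a_0,\ldots,a_n}$ and $B = \set{b_0,b_1}$, their disjoint union is a
subalgebra of $\bd{A} \times \bd{B}$ via $a \mapsto (a,1)$ and $b \mapsto (0,b)$,
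in which every $b$ is below every $a$. For permutations $s_1,\ldots,s_n$ of $F$,
let $P(F;s_1,\ldots,s_n)$ be the twist of this union with
$\sigma_{b_1,a_i} = s_i$ for $i \geq 1$, and all other $\sigma$ trivial.

The cosets in the lower class are the two sets $\set{b} \times F$, and the
transports between them are the maps $\sigma_{b',a} \circ \sigma_{b,a}^{-1}$.
Hence the holonomy group of the two classes is the group generated by
$s_1,\ldots,s_n$. The chain law holds because there are only two classes: if
$y \mathrel{\DD} z$ then $y \lor z = z$, and if $x \mathrel{\DD} y$ then both
sides of~\eqref{eq:chain} equal $z$. Taking two permutations that do not commute,
we see that commutativity of holonomy does not follow from the other identities.
With one permutation we obtain the following.

\begin{theorem}
  The class of representable skew lattices is not closed under homomorphic
  images, and it is not finitely axiomatizable in first-order logic.
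\end{theorem}

\begin{proof}
  By Theorem~\ref{th:left-handed}, $P(F;s)$ is representable precisely when all
  cycles of $s$ have the same length, finite or infinite. So it is representable
  for $s = (1\,2)(3\,4)$. Identifying $3$ with $4$ yields a homomorphic image
  with twelve elements, whose permutation has cycles of lengths $2$ and $1$. This
  image is not representable.

  Next, let $F_n$ have $3n$ elements and let $s_n$ have two cycles, of lengths
  $n$ and $2n$. No $P(F_n;s_n)$ is representable. A non-principal ultraproduct of
  these algebras is $P(F;s)$, where $(F,s)$ is the ultraproduct of the
  $(F_n,s_n)$. All cycles of $s$ are infinite, so $P(F;s)$ is representable. By
  {\L}o\'s's theorem no first-order sentence defines the class.
\end{proof}

It remains to show that the chain law is a genuine obstruction, and that three
cannot be lowered to two in Corollary~\ref{cor:three}.

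\begin{theorem}
  There is a distributive and cancellative skew lattice with sixteen elements
  which is not a homomorphic image of a skew lattice in a ring, although all its
  subalgebras with at most two $\DD$-classes are representable.
\end{theorem}

\begin{proof}
  Let $J$ be the product of the set $\set{1,2}$, regarded as a skew lattice as
  above, and the two-element lattice $\set{\bot,\top}$. For $p,q \in \set{1,2}$
  the elements
  \begin{equation*}
    b_p = ((p,\bot),0), \qquad
    x_{pq} = ((p,\top),(q,\bot)), \qquad
    a_q = (1,(q,\top))
  \end{equation*}
  form a subalgebra of $\bd{J} \times \bd{J}$ with three classes. In it
  \begin{align*}
    x_{pq}b_{p'} &= b_p, & a_qx_{pq'} &= x_{pq}, & a_qb_p &= b_p, \\
    x_{pq} \lor b_{p'} &= x_{p'q}, & a_q \lor x_{pq'} &= a_{q'}, &
    a_q \lor b_p &= a_q,
  \end{align*}
  and the maximal chains for $\leq$ are $b_p < x_{pq} < a_q$. Twist it by
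  $F = \set{+,-}$, letting $\sigma_{b_2,a_2}$ and $\sigma_{x_{22},a_2}$ be the
  transposition and all other $\sigma$ be trivial. By Lemma~\ref{lemma:twist} we
  obtain a distributive and cancellative skew lattice with sixteen elements. Call
  its classes $A > X > B$.

  For the pair $A > B$ the cosets in $B$ have two elements, so $\Hol(A,B)$ is
  abelian and acts freely. For $X > B$ the class $B$ is a single coset, and for
  $A > X$ the class $A$ is a single coset. By Lemma~\ref{lemma:bracket} these two
  holonomy groups are trivial. Hence every subalgebra with at most two classes is
  representable by Theorem~\ref{th:left-handed}.

  Now let $x = (a_1,+)$, $y = (x_{22},+)$ and $z = (b_1,+)$. Then $yz = (b_2,+)$,
  $x \lor z = (a_1,+)$, $y \lor z = (x_{12},+)$ and $x \lor y \lor z = (a_2,+)$.
  Therefore
  \begin{equation*}
    (x \lor z)yz = (b_2,+)
    \qquad\text{and}\qquad
    (x \lor y \lor z)yz = (b_2,-).
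  \end{equation*}
  The chain law fails, so by Theorem~\ref{th:identities} this skew lattice is not
  a homomorphic image of a skew lattice in a ring.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV}
A.~Bauer and K.~Cvetko-Vah.
\newblock Stone duality for skew Boolean algebras with intersections.
\newblock {\em Houston Journal of Mathematics}, 39:73--109, 2013.
  arXiv:1106.0425.

\bibitem{BCGGK}
A.~Bauer, K.~Cvetko-Vah, M.~Gehrke, S.~J. van Gool, and G.~Kudryavtseva.
\newblock A non-commutative Priestley duality.
\newblock {\em Topology and its Applications}, 160:1423--1438, 2013.

\bibitem{BG}
C.~Berger and M.~Gehrke.
\newblock Stone duality for spectral sheaves and the patch monad.
\newblock arXiv:2202.00084, 2022.

\bibitem{CV05}
K.~Cvetko-Vah.
\newblock Skew lattices of matrices in rings.
\newblock {\em Algebra Universalis}, 53:471--479, 2005.

\bibitem{CV07}
K.~Cvetko-Vah.
\newblock Internal decompositions of skew lattices.
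\newblock {\em Communications in Algebra}, 35:243--247, 2007.

\bibitem{CKLS}
K.~Cvetko-Vah, M.~Kinyon, J.~Leech, and M.~Spinks.
\newblock Cancellation in skew lattices.
\newblock {\em Order}, 28:9--32, 2011.

\bibitem{CVL}
K.~Cvetko-Vah and J.~Leech.
\newblock Associativity of the $\nabla$-operation on bands in rings.
\newblock {\em Semigroup Forum}, 76:32--50, 2008.

\bibitem{Gei}
L.~Geissinger.
\newblock Valuations on distributive lattices I.
\newblock {\em Archiv der Mathematik}, 24:230--239, 1973.

\bibitem{KLP}
M.~Kinyon, J.~Leech, and J.~Pita Costa.
\newblock Distributivity in skew lattices.
\newblock {\em Semigroup Forum}, 91:378--400, 2015.

\bibitem{Kud}
G.~Kudryavtseva.
\newblock A refinement of Stone duality to skew Boolean algebras.
\newblock {\em Algebra Universalis}, 67:397--416, 2012.

\bibitem{L89}
J.~Leech.
\newblock Skew lattices in rings.
\newblock {\em Algebra Universalis}, 26:48--72, 1989.

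\bibitem{L92}
J.~Leech.
\newblock Normal skew lattices.
\newblock {\em Semigroup Forum}, 44:1--8, 1992.

\bibitem{L93}
J.~Leech.
\newblock The geometric structure of skew lattices.
\newblock {\em Transactions of the American Mathematical Society},
  335:823--842, 1993.

\bibitem{Lbook}
J.~Leech.
\newblock {\em Noncommutative Lattices: Skew Lattices, Skew Boolean Algebras
  and Beyond}.
\newblock University of Primorska Press, 2020.

\bibitem{McL}
D.~McLean.
\newblock Idempotent semigroups.
\newblock {\em American Mathematical Monthly}, 61:110--113, 1954.

\bibitem{Rota}
G.-C. Rota.
\newblock On the combinatorics of the Euler characteristic.
\newblock In {\em Studies in Pure Mathematics (Presented to Richard Rado)},
  pages 221--233. Academic Press, 1971.

\bibitem{S36}
M.~H. Stone.
\newblock The theory of representations for Boolean algebras.
\newblock {\em Transactions of the American Mathematical Society}, 40:37--111,
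  1936.

\bibitem{S37}
M.~H. Stone.
\newblock Applications of the theory of Boolean rings to general topology.
\newblock {\em Transactions of the American Mathematical Society},
  41:375--481, 1937.

\end{thebibliography}
\end{document}
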